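# Denominators of the Stokes Expansion and Differential Transcendence of the Water-Wave Speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squared speed of a Stokes wave on deep water is a power series in the squared amplitude, with rational coefficients $c_n$. Here we determine the exact power of each prime $p\ge7$ in the denominator of $c_n$, for all $n$ outside an explicit sparse sequence. The formula shows that the denominators grow like $e^{(1+o(1))n^2}$ and that the series diverges $p$-adically for each such prime. Consequently, the speed–amplitude relation satisfies no algebraic differential equation, and has no closed form in elementary, elliptic, hypergeometric or Painlevé functions. We check the formula against tabulated coefficients. We also extend the last conclusion to all but countably many depths and, on deep water, to all but countably many Bond numbers.

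## 1 Introduction

The speed of a nonlinear wave depends on its amplitude, and this dependence is among the first things one wants to know about the wave. For some equations it can be written down explicitly. For most, only a perturbation series is available, and it is unclear whether an explicit formula has been overlooked or does not exist.

Several problems for steady water waves do have explicit solutions. Crapper [1] finds the pure capillary waves on deep water in elementary functions, and Kinnersley [2] extends them to fluid sheets by means of elliptic functions. Hur and Wheeler [3] obtain exact waves with constant vorticity. All of these solutions, however, neglect gravity.

For irrotational gravity waves, the basic tool remains the expansion of Stokes [4], whose convergence at small amplitudes follows from the work of Levi-Civita [5] (cf. Haziot et al. [6] for the history). Wilton [7] extends the expansion by hand, while Schwartz [8] and Drennan et al. [9] carry it to high orders by computer. Longuet-Higgins [10] reduces the underlying recursion to quadratic relations. Such computations produce finitely many rational coefficients, and hence cannot exclude a closed form for their sum.

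The analytic continuation of the waves offers a different kind of evidence. Lushnikov [11] and Crew and Trinh [12] describe Riemann surfaces with infinitely many branch points. Their studies concern the spatial variable at a fixed amplitude, and do not decide how the speed depends on the amplitude.

Closed forms can also be excluded by arithmetic. If a series with rational coefficients solves an algebraic differential equation, then the Pólya–Popken bound limits its $n$-th denominator to $\exp(Cn\log^2n)$ (cf. Krattenthaler and Rivoal [13], who sharpen the bound for a class of equations). Sibuya and Sperber [14] show that such a series has a positive $p$-adic radius of convergence for every prime $p$. To use either result, one must prove that the denominators suggested by a recursion survive all cancellations.

To our knowledge, therefore, neither the denominators of the Stokes series nor the existence of a closed form for its sum has been determined. We address both questions here. First, we prove an explicit congruence for the coefficients of the speed, which fixes their denominators. Second, we deduce that the speed is a differentially transcendental function of the amplitude.

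The recursion for the $k$-th harmonic divides by $k-1$. This is a $p$-adic small denominator, of the kind studied by Herman and Yoccoz [15], when $k\equiv1$ modulo a power of $p$. We leave the corresponding near-resonant term in a scalar reduced equation, as Szalai et al. [16] and Breunung and Haller [17] do for ordinary small denominators in mechanical vibrations (section 3). The solution of this equation yields the denominators and the differential transcendence (section 4). We then discuss tabulated coefficients, finite depth and surface tension (section 5).

## 2 Set-up

We consider symmetric, steady, irrotational gravity waves on infinitely deep water, with unit gravity and wavelength $2\pi$. In the frame moving with the wave speed $c$, let $cu$ be the complex potential. The fluid is the image of the lower half of the $u$-plane under

$$Z=u+iF,\qquad F=a+\sum_{k\ge2}f_k(s)\,a^k,\qquad a=\varepsilon e^{-iu},\quad b=\varepsilon e^{iu},\quad s=ab=\varepsilon^2. \tag{1}$$

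We treat $a$ and $b$ as independent variables, and call a series *admissible* if it has the form of $F$ with $f_k\in\mathbb Q[[s]]$. The monomial $a^ib^j$ has *degree* $i+j$ and *harmonic* $i-j$. For a series $X$, we write $[X]_k$ for its part of harmonic $k$ and $\Pi X$ for its part of harmonics $k\ge2$. We also set $X^*(a,b)=X(b,a)$ and $\theta=a\partial_a-b\partial_b$, so that $Z'=1+\theta F$.

Bernoulli's condition $c^2/|Z'|^2+2\operatorname{Im}Z=Q$ on the real axis reads

$$(1+\theta F)(Q-F-F^*)=\frac{c^2}{(1+\theta F)^*}.$$

The right-hand side has no positive harmonics, and its zeroth harmonic is $c^2$. Comparing harmonics gives the relations of Longuet-Higgins [10] in the form

$$Q=1+a^{-1}[F^*\theta F]_1,\qquad c^2=Q-[F^*\theta F]_0, \tag{2}$$

$$\mathcal E(F):=\Pi\big((Q-F-F^*)\theta F-F\big)=0. \tag{3}$$

For any admissible $F$, we take (2) as the definition of $Q$ and $c^2$. Then

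$$\mathcal E(F)=(\theta-1)F-F\theta F-K(F),\qquad K(F)=\Pi(F^*\theta F)-(Q-1)(\theta F-a). \tag{4}$$

The terms of degree $d$ in $F\theta F+K(F)$ involve only terms of $F$ of degree less than $d$. Hence (3) has a unique admissible solution, the Stokes expansion, whose $k$-th harmonic is found at each degree by dividing by $k-1$.

As the amplitude we use half the crest-to-trough height,

$$h=\varepsilon+\sum_{k\ge3,\ k\text{ odd}}f_k(\varepsilon^2)\,\varepsilon^k. \tag{5}$$

Eliminating $\varepsilon$ between (2) and (5) gives, with $t=h^2$ (cf. Schwartz [8]),

$$c^2=C(t)=\sum_{n\ge0}c_nt^n=1+t+\frac12t^2+\frac14t^3-\frac{22}{45}t^4-\frac{115069}{25200}t^5+\cdots. \tag{6}$$

We give the notion of a closed form the following broad meaning.

**Definition 2.1.** An analytic function or formal series $y(t)$ is *differentially algebraic* if $R(t,y,y',\dots,y^{(l)})=0$ for some nonzero polynomial $R$ with complex coefficients. Otherwise it is *differentially transcendental*.

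Equivalently, the derivatives of a differentially algebraic function generate a field of finite transcendence degree. This class contains the elementary, elliptic, hypergeometric and Painlevé functions. It is closed under algebraic operations, composition, inversion and integration.

Let $|\cdot|_p$ be the $p$-adic absolute value, with $|p|_p=1/p$. A rational number $x$ is *$p$-integral* if $|x|_p\le1$. We will use the following known result.

**Theorem 2.1.** *If $\sum y_nt^n\in\mathbb Q[[t]]$ is differentially algebraic, then $\limsup_n|y_n|_p^{1/n}<\infty$ for every prime $p$.*

*Proof.* This is the theorem of Sibuya and Sperber [14] in the case of rational coefficients. ∎

## 3 Reduction to a $p$-adically resonant harmonic

We fix a prime $p\ge7$. For $r,\sigma>0$, we use the norm

$$\Big\|\sum x_{kj}a^ks^j\Big\|_{r,\sigma}=\sup_{k,j}|x_{kj}|_p\,r^k\sigma^j,$$

where $b=s/a$. This norm is ultrametric and submultiplicative. Neither $\theta$ nor a projection onto harmonics increases it. In the *symmetric norm* $\|\cdot\|_{r,r^2}$, both $a$ and $b$ have weight $r$, and we give $\varepsilon$ and $h$ the same weight.

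In all $p$-adic estimates, $O(x)$ denotes a series of norm at most $x$, and $o(x)$ a series of norm strictly less than $x$. No constants are hidden in this notation.

We first remove the small denominators by freezing the harmonics that produce them. We then release these harmonics one level at a time.

### 3.1 Frozen harmonics

At $s=0$, eq. (3) reduces to $(1-F)\theta F=F$. Its solution is the tree function

$$T(a)=\sum_{k\ge1}t_ka^k,\qquad t_k=\frac{k^{k-1}}{k!},\qquad Te^{-T}=a. \tag{7}$$

Set $\varrho=p^{-1/(p-1)}$. Legendre's formula gives $|n!|_p\ge\varrho^{n-1}$ for $n\ge1$, with equality when $n$ is a power of $p$. Therefore

$$|t_k|_p\le\varrho^{2-k},\qquad k\ge2. \tag{8}$$

**Definition 3.1.** A harmonic $k\ge2$ is *resonant* if $p\mid k-1$. It is *frozen at level* $m\ge0$ if $p^{m+1}\mid k-1$, and *free* otherwise. We denote by $F_m$ the unique admissible series with $f_k=t_k$ for frozen $k$ and $[\mathcal E(F_m)]_k=0$ for free $k$. We denote by $C_m(t)$ the series obtained from $F_m$ through (2) and (5).

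The series $F_m$ agrees with the Stokes expansion up to degree $p^{m+1}$. Thus each coefficient of $C_m$ equals that of $C$ for large $m$. The next lemma estimates the distance between $F_m$ and an approximate solution.

**Lemma 3.1.** *Use the symmetric norm with $r<1$ and $r^2\le p^{-m}$. Let $\tilde F=a+O(r^2)$ be admissible, with the same frozen harmonics as $F_m$. If the free harmonics of $\mathcal E(\tilde F)$ are $O(\eta)$ with $\eta\le r^4$, then $F_m=\tilde F+O(\eta/r^2)$.*

*Proof.* At leading order, the nonlinearity couples only neighbouring harmonics, and no two resonant harmonics are neighbours. The resulting induction is given in Appendix A1. ∎

At level $m-1$, the lowest frozen harmonic is $N+1$ with $N=p^m$. The residual in this harmonic acts as a forcing once the harmonic is released. Its size is governed by

$$\Phi_N=\frac{(N+1)^{N+1}-(2N+1)N^N}{(N+1)!},\qquad |\Phi_N|_p=\varrho^{1-N}. \tag{9}$$

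**Lemma 3.2.** *Let $m\ge1$, $N=p^m$ and $0<\sigma\le\varrho^2p^{1-m}$. The following statements hold in the norm $\|\cdot\|_{\varrho,\sigma}$.*

1. *$F_{m-1}=a+O(\varrho^2)$ and $\mathcal E(F_{m-1})=O(\sigma)$.*
2. *Write $[\mathcal E(F_{m-1})]_{N+1}=S(s)a^{N+1}$. For $\sigma=p^{-m}$,*
$$S(s)=-\Phi_Ns+o(|\Phi_N|_p\,\sigma). \tag{10}$$

*Proof.* The substitution $Fe^{-F}=a(1+G)$ reduces the equation at $s=0$ to $\theta G=0$. We estimate $G$ and evaluate the residual in Appendix A2. ∎

### 3.2 Response of the released harmonic

Passing from level $m-1$ to level $m$ changes $f_{N+1}$ by an amount $w(s)$. After the neighbouring harmonics are eliminated, $w$ satisfies, to leading order, the scalar equation $(N-s)w=\Phi_Ns$. This has the following effect on the speed.

**Theorem 3.1.** *Let $m\ge1$ and $N=p^m$, and give $t$ the weight $p^{-m}$. Then*

$$C_m(t)-C_{m-1}(t)=-2\Phi_N\,\frac{t^{(N+5)/2}}{N-t}+o\big(|\Phi_N|_p\,p^{-m(N+3)/2}\big). \tag{11}$$

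*Proof.* We solve the reduced equation with the forcing (10) and bound the remaining error by Lemma 3.1. We then eliminate $\varepsilon$ in favour of $h$. These steps are carried out in Appendix A3. ∎

**Remark 3.1.** When the fraction in (11) is expanded in powers of $t$, each term has norm exactly $|\Phi_N|_p\,p^{-m(N+3)/2}$. The error therefore cannot cancel any of them.

**Remark 3.2.** The poles $t=p^m$ of the leading terms lie far outside the physical range of amplitudes. In the $p$-adic metric, however, they accumulate at $t=0$.

## 4 Arithmetic results on the speed–amplitude relation

With the contribution of each level known, we can identify the level that dominates a given coefficient. The growth of the denominators and the absence of a closed form then follow.

### 4.1 Exact denominators

For $m\ge1$, we define the integers

$$e_m(n)=\frac{p^m-1}{p-1}+m\Big(n-\frac{p^m+3}{2}\Big),\qquad n_m=\frac{mp^m-(m+1)p^{m-1}+3}{2}. \tag{12}$$

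The sequence $n_m$ increases, and $n_1=(p+1)/2$.

**Theorem 4.1.** *For every prime $p\ge7$, the coefficients in (6) have the following properties.*

1. *If $n\le(p+1)/2$, then $c_n$ is $p$-integral.*
2. *If $m\ge1$ and $n_m<n<n_{m+1}$, then*
$$p^{e_m(n)}c_n\equiv2(-1)^{m+1}\pmod p. \tag{13}$$
*In particular, the exact power of $p$ in the denominator of $c_n$ is $p^{e_m(n)}$.*

*Proof.* The indices $n\le(p+3)/2$ are treated directly in Appendix A4. For $n\ge(p+5)/2$, we compare the coefficients of $t^n$ in

$$C=C_0+\sum_{l\ge1}(C_l-C_{l-1}).$$

Lemma 3.2, with $m=1$ and $\sigma=\varrho^2$, gives $F_0=a+O(\varrho^2)$ in the symmetric norm with $r=\varrho$. The corresponding series (2) and (5) are $c^2=1+O(\varrho^2)$ and $h=\varepsilon+O(\varrho^2)$. Hence $C_0=1+O(\varrho^2)$, and its $n$-th coefficient has absolute value at most $p^{(2n-2)/(p-1)}$. Since $p\ge7$ and $n\ge(p+5)/2$, this exponent is smaller than $e_1(n)=n-(p+1)/2$.

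By (9) and (11), the $n$-th coefficient of $C_l-C_{l-1}$ has absolute value at most $p^{e_l(n)}$. From (12), we have $e_l(n)-e_{l-1}(n)=n-n_l$ for $l\ge2$. For $n_m<n<n_{m+1}$, the exponent $e_m(n)$ is therefore strictly larger than all the others.

With $N=p^m$, we also have $n\ge(N+5)/2$, because $n_m\ge(N+3)/2$ for $m\ge2$. Thus, up to a term of smaller absolute value, $c_n$ equals

$$-2\Phi_N\,N^{-(n-(N+3)/2)}.$$

Equation (9) gives $N!\,\Phi_N\equiv1\pmod p$. Applying Wilson's theorem inductively gives $N!/p^{(N-1)/(p-1)}\equiv(-1)^m\pmod p$. These two congruences yield (13). ∎

**Corollary 4.1.** *No coefficient $c_n$ vanishes.*

*Proof.* For $n\le4$, see (6). For $n\ge5$, Bertrand's postulate provides a prime with $n<p<2n-2$, and (13) applies with $m=1$. ∎

### 4.2 Growth of the denominators

Let $D_n$ be the denominator of $c_n$, and let $\psi(x)=\sum_{p^j\le x}\log p$ be Chebyshev's function. In this subsection, $\mathcal O$ has its usual real meaning.

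**Theorem 4.2.** *As $n\to\infty$,*

$$\log D_n=\frac12\int_0^{2n}\psi(x)\,dx+\mathcal O(n^{3/2}). \tag{14}$$

*In particular, $\log D_n\sim n^2$.*

*Proof.* Let $n$ be large. If $p>\sqrt{2n}$, then $n<n_2$, so Theorem 4.1 shows that $p$ occurs in $D_n$ with exponent $\max(0,\,n-(p+1)/2)$. Every prime contributes at most $2n\log(2n)$ to $\log D_n$, as we show in Appendix A4. By Chebyshev's bound, the primes $p\le\sqrt{2n}$ together contribute $\mathcal O(n^{3/2})$. Hence

$$\log D_n=\frac12\sum_{p\le2n}(2n-p)\log p+\mathcal O(n^{3/2}).$$

Including the higher prime powers changes the sum by $\mathcal O(n^{3/2})$, which gives (14). The last statement follows from the prime number theorem. ∎

**Remark 4.1.** The estimate $\int_0^x\psi=x^2/2+\mathcal O(x^{3/2})$ is equivalent to the Riemann hypothesis (cf. Ingham [18]). By (14), so is the estimate $\log D_n=n^2+\mathcal O(n^{3/2})$.

### 4.3 Absence of a closed form

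**Theorem 4.3.** *The series (6) has $p$-adic radius of convergence zero for every prime $p\ge7$. It is differentially transcendental.*

*Proof.* Fix $m$. For every $n>n_m$ outside the sequence $(n_l)$, Theorem 4.1 and the identity $e_l(n)-e_{l-1}(n)=n-n_l$ give $|c_n|_p\ge p^{e_m(n)}$. Thus $\limsup|c_n|_p^{1/n}\ge p^m$. Since $m$ is arbitrary, the radius is zero, and Theorem 2.1 gives the second statement. ∎

Speeds of nonlinear waves are often given parametrically, for instance through an elliptic modulus. This possibility is excluded as well.

**Corollary 4.2.** *Within the interval of convergence of (6), no arc of the curve $c^2=C(h^2)$ has a parameterization $h=h(\lambda)$, $c=c(\lambda)$ by differentially algebraic functions.*

*Proof.* Given such a parameterization, all derivatives of $C$, evaluated at $h(\lambda)^2$, would lie in the field generated by $h(\lambda)$, $c(\lambda)$ and their derivatives. This field has finite transcendence degree. Hence $C$ would satisfy an algebraic differential equation on the arc, and by analyticity also near $t=0$. This contradicts Theorem 4.3. ∎

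**Remark 4.2.** Theorem 4.2 violates the Pólya–Popken bound. This gives a second proof of differential transcendence, independent of Theorem 2.1.

## 5 Examples

We first compare the congruence (13) with the classical coefficients. We then apply Theorem 4.3 to two families of waves that contain the deep-water gravity wave as a limit.

### 5.1 Tabulated coefficients

For $p=7$ and $n=5$, eq. (13) predicts $7c_5\equiv2\pmod7$. Indeed, (6) gives

$$7c_5=-\frac{115069}{3600}\equiv-\frac32\equiv2\pmod7.$$

Our proof does not cover $p=5$, but the values $5c_4=-22/9$ and $25c_5=-115069/1008$ are both congruent to $2$ modulo $5$, in agreement with (13).

Higher denominators can now be read off without computing the coefficients. The denominator of $c_{10}$ is $7^6\cdot11^4\cdot13^3\cdot17$ times powers of $2$, $3$ and $5$. For $p=7$, we have $n_2=40$ and $n_3=418$, so the exact power of $7$ in the denominator of $c_{100}$ is $7^{156}$.

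### 5.2 Finite depth

Consider gravity waves over a flat bed at a fixed mean depth $D$. We measure $c$ in the frame in which the mean horizontal velocity along the bed vanishes.

**Corollary 5.1.** *If $e^{-2D}$ is transcendental, then the expansion of $c^2$ in powers of $h^2$ is differentially transcendental.*

*Proof.* By Appendix A5, each coefficient of the expansion is a rational function of $q_0=e^{-2D}$ over $\mathbb Q$. This function is regular at $q_0=0$, where it equals $c_n$.

Suppose the expansion satisfies an algebraic differential equation. The coefficients of the equation generate a field of finite transcendence degree over $\mathbb Q$, and hence so do the derivatives of the expansion. The expansion therefore also satisfies a nonzero equation $R=0$ with rational coefficients.

Substitute the expansion with a variable $q_0$ into $R$. Each Taylor coefficient of the result is a rational function over $\mathbb Q$ that vanishes at a transcendental point, and hence identically. Setting $q_0=0$ contradicts Theorem 4.3. ∎

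The hypothesis holds for all but countably many depths. It holds for every algebraic $D>0$ by Lindemann's theorem, and for every algebraic ratio of depth to wavelength by the Gelfond–Schneider theorem.

### 5.3 Surface tension

Finally, consider capillary–gravity waves on deep water with Bond number $\tau$.

**Corollary 5.2.** *If $\tau$ is transcendental, then the expansion of $c^2$ in powers of $h^2$ is differentially transcendental.*

*Proof.* By Appendix A5, the proof of Corollary 5.1 applies with $\tau$ in place of $q_0$. ∎

In contrast, the squared speed of Crapper's pure capillary waves [1] is proportional to the algebraic function $(1+h^2/4)^{-1/2}$.

## 6 Conclusion

We have derived an explicit congruence for the coefficients of the speed of deep-water Stokes waves. For each prime $p\ge7$, the harmonics $p^m+1$ create $p$-adic resonances arbitrarily close to zero amplitude. A scalar reduced equation for each of these harmonics determines the denominator of $c_n$ over an explicit range of $n$.

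As a result, the logarithm of the $n$-th denominator is asymptotic to $n^2$. The speed–amplitude relation satisfies no algebraic differential equation and cannot be parameterized by solutions of such equations.

Our congruence leaves out the primes $2$, $3$ and $5$, as well as the indices $n_m$ with $m\ge2$, at which two levels have equal size. For finite depth and surface tension, algebraic values of $e^{-2D}$ and $\tau$ remain open. There the equation at $s=0$ is no longer solved by the tree function, and a replacement for Lemma 3.2 is needed.

## A Derivations

### A1 Distance to an approximate solution

Let $F$ and $F+\delta$ be admissible. From (2) and (3), we obtain the exact identities

$$\mathcal E(F+\delta)-\mathcal E(F)=\Pi\big(L_F\delta-\delta^*\theta F+\Delta Q\,\theta(F+\delta)-(\delta+\delta^*)\theta\delta\big), \tag{15}$$

$$L_F=(Q-F-F^*)\theta-(1+\theta F),\qquad a\,\Delta Q=[F^*\theta\delta+\delta^*\theta F+\delta^*\theta\delta]_1. \tag{16}$$

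Suppose that $F=a+O(r^2)$ and $\delta=O(r^2)$ in the symmetric norm. Then $Q=1+O(r^2)$, and both $Q$ and $c^2$ change by $O(\|\delta\|)$. Since $\Pi(a\delta^*)=0$ and $\Pi(a\,\Delta Q)=0$, eq. (15) gives

$$\mathcal E(F+\delta)-\mathcal E(F)=(\theta-1)\delta-\Pi\big((a+b)\theta\delta+a\delta\big)+O(r^2\|\delta\|). \tag{17}$$

The middle term has norm at most $r\|\delta\|$ and shifts harmonics by $\pm1$.

To prove Lemma 3.1, we start from $\delta=0$ and iterate

$$\delta\mapsto\delta-\sum_{k\text{ free}}\frac{[\mathcal E(\tilde F+\delta)]_k}{k-1}.$$

Each step fixes at least one more degree, so the iterates converge coefficientwise to $F_m-\tilde F$. We claim that the resonant part of every iterate is $O(\eta/r^2)$ and that its non-resonant part is $O(\eta/r)$. These bounds imply $\delta=O(r^2)$, so (17) applies at the next step.

For a non-resonant $k$, the divisor is a $p$-adic unit. The new term has norm at most $\max(\eta,\ r\cdot\eta/r^2)=\eta/r$.

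For a free resonant $k$, we have $|k-1|_p\ge r^2$, and both neighbours of $k$ are non-resonant. The new term has norm at most

$$r^{-2}\max(\eta,\ r\cdot\eta/r,\ r^2\cdot\eta/r^2)=\eta/r^2.$$

This proves the claim and the lemma.

### A2 Forcing of the lowest frozen harmonic

We write $F=F_{m-1}$, use the norm $\|\cdot\|_{\varrho,\sigma}$, and set $\gamma=\sigma p^{m-1}/\varrho\le\varrho$. Define $G\in a\,\mathbb Q[[a,s]]$ by $Fe^{-F}=a(1+G)$. Then $F=T(a(1+G))$, so that

$$F-T=aG+\sum_{k\ge2}t_ka^k\big((1+G)^k-1\big),\qquad e^F=1+\sum_{k\ge2}t_ka^{k-1}(1+G)^{k-1}. \tag{18}$$

Applying $\theta$ to the definition of $G$ and using (4), we find

$$\mathcal E(F)=ae^F\theta G-K(F). \tag{19}$$

Suppose for the moment that $G=O(\gamma)$. By (8), the first sum in (18) is $O(\varrho^2\gamma)$. Hence

$$F=T+O(\varrho\gamma)=a+O(\varrho^2),\qquad e^{\pm F}=e^{\pm T}+O(\varrho\gamma)=1+O(\varrho). \tag{20}$$

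The operation $*$ multiplies the norm of the $k$-th harmonic by $(\sigma/\varrho^2)^k$, where $\sigma\le\varrho^2$. Thus $F^*=b+O(\sigma^2/\varrho^2)$, with $\|b\|=\sigma/\varrho$. Since $\gamma\ge\sigma/\varrho$, it follows that $F^*\theta F=b\,\theta T+O(\sigma\gamma)$ and $Q=1+2s+O(\sigma\gamma/\varrho)$. Therefore

$$K(F)=K_0+O(\sigma\gamma),\qquad K_0=b\,\theta T-s-2s\,\theta T=O(\sigma). \tag{21}$$

We now prove $G=O(\gamma)$ and $\theta G=O(\sigma/\varrho)$ by induction on the degree. Consider $K(F)/a$, $(e^F-1)\theta G$, and the first sum in (18) divided by $a$. Their terms of degree $d$ involve only terms of $G$ of lower degree, so the preceding bounds apply to them. There are two cases for the harmonic $n$ of $G$.

* If $N\nmid n$, then $n+1$ is free, and (19) gives $[\theta G]_n=[K(F)/a-(e^F-1)\theta G]_n=O(\sigma/\varrho)$. Since $|n|_p\ge p^{1-m}$, we obtain $[G]_n=O(\gamma)$.
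* If $N\mid n$, then $[F-T]_{n+1}=0$, and (18) gives $[G]_n=O(\varrho\gamma)$. Since $|n|_p\le p^{-m}$, we obtain $[\theta G]_n=O(\sigma/p)$.

This completes the induction. Equations (19)–(21) now give statement 1 of Lemma 3.2.

For statement 2, let $\sigma=p^{-m}$, so that $\gamma=1/(p\varrho)$. The series $\mathcal E(F)$ has no harmonics below $N+1$, and $e^{-F}-1$ has only positive harmonics. Multiplying (19) by $e^{-F}/a$ and using $e^{-T}/a=1/T$, we obtain

$$S(s)a^N=[\theta G]_N-[e^{-F}K(F)/a]_N=-[K_0/T]_N+O\big(\sigma/(p\varrho^2)\big). \tag{22}$$

Since $\theta T=T/(1-T)$, we have

$$\frac{K_0}{T}=s\Big(\frac1{a(1-T)}-\frac1T-\frac2{1-T}\Big).$$

Lagrange inversion of (7) gives

$$\frac1{1-T}=\sum_{n\ge0}\frac{n^n}{n!}a^n,\qquad \frac1T=\frac1a-\sum_{n\ge0}\frac{n^n}{(n+1)!}a^n.$$

Hence $[K_0/T]_N=\Phi_Nsa^N$, which has norm $\sigma\varrho$. The error in (22) is strictly smaller, because $p\varrho^3>1$. This proves (10).

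### A3 The reduced equation and its effect on the speed

We use the symmetric norm with $r=p^{-m/2}$, and write $k=N+1\ge8$ and $F=F_{m-1}$. Since $p\ge7$, we have $r/\varrho\le r^{2/3}$. The size of the response will be

$$\omega:=|\Phi_N|_p\,r^{k}=r^2(r/\varrho)^{N-1}\le r^6.$$

*Step 1: the background.* The Stokes expansion is $p$-integral up to degree six, because the divisors involved are at most five. Add to this Taylor polynomial the terms $t_ja^j$ that are frozen at level $m-1$. By (8), these terms are $O(r^6)$. By (17), the resulting series has residual $O(r^7)$ in the free harmonics. Lemma 3.1 therefore gives

$$F=P+O(r^5), \tag{23}$$

where $P=a+a^2+\cdots$ is the Taylor polynomial of degree four of the Stokes expansion.

The residual $\mathcal E(F)$ has only the harmonics $jN+1$ with $j\ge1$. By Lemma 3.2 with $\sigma=r^2$, those with $j\ge2$ have symmetric norm at most

$$r^2(r/\varrho)^{2N+1}=\omega(r/\varrho)^{N+2}\le\omega r^6.$$

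Thus

$$\mathcal E(F)=S(s)a^k+O(\omega r^6). \tag{24}$$

*Step 2: elimination of the neighbouring harmonics.* The operator $L_P$ in (16) has $p$-integral polynomial coefficients, and

$$L_P=(1-a-b+2s-a^2-b^2+\cdots)\,\theta-(1+a+2a^2+\cdots).$$

We seek a polynomial $\varphi=a^k(1+\alpha a+\beta b+\cdots)$ of degree at most $k+4$, with $[\varphi]_k=a^k$, such that

$$L_P\varphi=\kappa(s)a^k+(\text{terms of degree}\ge k+5),\qquad \kappa(s)=N+\kappa_1s+\kappa_2s^2. \tag{25}$$

At each degree, we keep the term of harmonic $k$ in $\kappa(s)$. We remove a term of harmonic $j\ne k$ by dividing by $j-1$. As $0<|j-k|\le4$, these divisors are $p$-adic units. Hence $\varphi$, $\kappa$ and the remainder in (25) are $p$-integral. The first coefficients are

$$\alpha=\frac{k+1}{k},\qquad\beta=\frac{k}{k-2},\qquad\kappa_1=2k-(k+1)\alpha-k\beta. \tag{26}$$

Since $k\equiv1\pmod p$, we have $\alpha\equiv2$, $\beta\equiv-1$ and $\kappa_1\equiv-1$. In particular, $\kappa(s)=N-s+o(r^2)$.

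The power series $1/(N-s)$ has norm $r^{-2}$. By (10), the reduced equation $\kappa(s)w+S(s)=0$ therefore has the solution

$$w=\Phi_N\frac{s}{N-s}+o(|\Phi_N|_p),\qquad w\varphi=O(\omega). \tag{27}$$

*Step 3: the error.* We apply (15) with $\delta=w\varphi$. The harmonics of $\varphi$ are at least $k-4\ge4$, so $\varphi^*\theta P$ has no positive harmonics. The harmonics $0$ and $1$ of $P^*\theta\varphi$ and $\varphi^*\theta P$ have degree at least $2k-1\ge k+7$.

Together with (23) and $\omega\le r^6$, these observations show that $\Pi(\delta^*\theta F)=O(\omega r^5)$, and that $Q$ and $c^2$ change by $O(\omega r^4)$. Moreover, $L_F\delta=L_P\delta+O(\omega r^5)$ and $\Pi\theta(F+\delta)=O(r^2)$. Equations (15), (24) and (25) now give

$$\mathcal E(F+w\varphi)=(S+\kappa w)a^k+O(\omega r^5)=O(\omega r^5).$$

All harmonics of $\varphi$ are free at level $m$. Lemma 3.1 thus yields

$$F_m=F_{m-1}+w\varphi+O(\omega r^3). \tag{28}$$

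*Step 4: elimination of $\varepsilon$.* Let $h_l(\varepsilon)$ and $v_l(\varepsilon)$ denote the amplitude (5) and the squared speed (2) of $F_l$. For $l=m-1,m$, eqs. (23) and (28) give $h_l=\varepsilon+O(r^3)$ and $v_l=1+\varepsilon^2+O(r^4)$. Since $k$ is even and $\alpha+\beta\equiv1\pmod p$, eq. (28) and Step 3 also give

$$h_m-h_{m-1}=w(\varepsilon^2)\,\varepsilon^{N+2}+o(\omega r),\qquad v_m-v_{m-1}=O(\omega r^3).$$

For series $y_1,y_2=O(r)$ without constant terms, substitution satisfies

$$\|X(y_1)-X(y_2)\|\le\|X\|\,\|y_1-y_2\|/r.$$

The inverse series of $h_l$ is $\varepsilon_l(h)=h+O(r^3)$. Applying the substitution estimate to $h_m(\varepsilon_m)=h_{m-1}(\varepsilon_{m-1})$ gives

$$\varepsilon_m-\varepsilon_{m-1}=-w(h^2)\,h^{N+2}+o(\omega r).$$

Applying it to $C_l(h^2)=v_l(\varepsilon_l(h))$ then gives

$$C_m(h^2)-C_{m-1}(h^2)=-2w(h^2)\,h^{N+3}+o(\omega r^2).$$

Substituting (27) proves (11).

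### A4 Low orders and small primes

We first prove Theorem 4.1 for $n\le(p+3)/2$. Let $F^\circ$ be the admissible series whose resonant harmonics vanish and which solves (3) in all other harmonics. Both $F^\circ$ and its speed series $C^\circ$ are $p$-integral.

Let $F$ be the Stokes expansion and $k=p+1$. By (15), the difference $F-F^\circ$ equals $t_ka^k(1+\alpha a+\beta b)$ up to degree $p+2$, with $\alpha,\beta$ as in (26). Its terms of degree $p+3$ have harmonics at least $k-2\ge6$.

The two series for $c^2$ in $\varepsilon$ therefore agree up to degree $p+3$. The two amplitudes first differ by $(\alpha+\beta)t_k\varepsilon^{p+2}$. Hence

$$C(t)-C^\circ(t)=-2(\alpha+\beta)\,t_{p+1}\,t^{(p+3)/2}+\text{higher powers of }t.$$

Both claims follow, since $\alpha+\beta\equiv1$ and $p\,t_{p+1}=(p+1)^{p-1}/(p-1)!\equiv-1\pmod p$.

Next, let $p$ be any prime and $n\ge1$. We use the symmetric norm with $r=1/(2n)$ and discard all terms of degree above $2n$. The divisors that occur satisfy $|k-1|_p\ge r$. If $F=O(r)$, then $F\theta F+K(F)=O(r^2)$, so induction on the degree in (4) gives $F=O(r)$.

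Consequently, $c^2=O(1)$ and $h=O(r)$. Since $h$ has leading coefficient one, its inverse series is also $O(r)$. Thus $|c_n|_p\le(2n)^{2n}$, as used in Theorem 4.2.

### A5 Dependence on depth and surface tension

For conformal depth $d$, set $q=e^{-2d}$. With $f_1=1$, the conformal map and the mean surface level are

$$Z=u+i\sum_{k\ge1}f_k(s)(a^k-q^kb^k),\qquad \bar y=\frac12\sum_{k\ge1}k\,(1-q^{2k})f_k(s)^2s^k.$$

The bed lies at height $-d$. Fixing the mean depth $D=d+\bar y$ therefore means setting $q=q_0e^{2\bar y}$, with $q_0=e^{-2D}$. Bernoulli's condition becomes

$$\frac{c^2}{|Z'|^2}+2\operatorname{Im}Z-2\tau\,\frac{\operatorname{Im}(Z''/Z')}{|Z'|}=Q.$$

We solve this equation degree by degree. The zeroth harmonic determines $Q$. The first harmonic determines $c^2$ after division by $2(1+q_0)$. A harmonic $k\ge2$ determines $f_k$ after division by

$$k\,\frac{(1+\tau)(1-q_0)}{1+q_0}\,(1+q_0^k)-(1+\tau k^2)(1-q_0^k),$$

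which equals $k-1$ at $q_0=\tau=0$. Finally, the amplitude $h=\sum_{k\text{ odd}}(1-q^k)f_k\varepsilon^k$ has leading coefficient $1-q_0$.

All other operations are polynomial over $\mathbb Q$. Each coefficient of $c^2$ as a series in $h^2$ is thus a rational function of $(q_0,\tau)$ over $\mathbb Q$ that is regular at the origin, where it equals $c_n$.
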